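\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varphi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Uniform stability of the higher-order inverse spectral\\[0.2cm] problem in the whole Sobolev scale}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

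{\bf Abstract.} A differential operator of order $n\ge2$ is recovered from its eigenvalues and weight numbers. Bondarenko proved that this problem is uniformly stable in one smoothness class, provided that the data share all their asymptotic coefficients with a fixed model operator. That class is the point $\theta=n-1$ of a Sobolev scale $\theta\ge0$. We prove two-sided uniform estimates for every $\theta>0$, with no model operator. In particular, distribution coefficients are allowed. The range is optimal: for every $n\ge3$, in contrast to $n=2$, uniform stability fails at $\theta=0$. We also prove solvability of the inverse problem for every $\theta>0$.

\section{Introduction}

This paper deals with the equation
\begin{align}\nonumber
\ell_\tau y:={}&y^{(n)}+\sum_{k=0}^{\lfloor n/2\rfloor-1}(\tau_{2k}y^{(k)})^{(k)}\\ \label{eqv}
&+\sum_{k=0}^{\lfloor (n-1)/2\rfloor-1}\bigl((\tau_{2k+1}y^{(k)})^{(k+1)}+(\tau_{2k+1}y^{(k+1)})^{(k)}\bigr)=\la y,\quad x\in(0,1),
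\end{align}
of order $n\ge2$. For $k=\overline{1,n-1}$, the boundary value problem $\mathcal L_k$ requires $y$ to vanish to order $k$ at $x=0$ and to order $n-k$ at $x=1$. The inverse problem asks for $\tau=\{\tau_\nu\}_{\nu=0}^{n-2}$, given the eigenvalues $\la_{l,k}$ of these problems and the weight numbers $\be_{l,k}$. We measure smoothness by the scale
$$
\mathbf W^\theta:=\bigl\{\tau\colon\ \tau_\nu\in W_2^{\nu+1-n+\theta}[0,1],\ \nu=\overline{0,n-2}\bigr\}.
$$
The products in \eqref{eqv} make sense for $\theta\ge n/2-1$. Quasi-differential operators continue the scale down to $\theta=0$.

For $n=2$ and real potentials, uniform stability is known in the whole scale. Savchuk and Shkalikov \cite{SS10,SS13} obtained two-sided estimates for $\theta>0$, and Hryniv \cite{Hr} proved that the inverse map remains uniformly Lipschitz at $\theta=0$.

For $n>2$, the inverse problem was posed by Leibenzon \cite{Leib}, and its general theory is due to Yurko \cite{Yur}. Bondarenko extended this theory to distribution coefficients \cite{B22}. For $\theta=n-2$, she proved local stability \cite{B23} and, in the self-adjoint case, global solvability \cite{B24}. The closest result to ours is her recent theorem on uniform stability \cite[Theorem~2.7]{B26}. It concerns $\theta=n-1$ and gives a one-sided estimate. Moreover, it compares only operators whose data have the same asymptotic coefficients as a fixed model. For $n=3$, for example, the two operators must have the same values of $\tau_1(0)$, $\tau_1(1)$, $\int_0^1\tau_1$, and $\int_0^1\tau_0$.

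We remove these three restrictions. Theorems~\ref{thm:main} and~\ref{thm:tau} give two-sided estimates for all $n\ge2$ and $\theta>0$, and the asymptotic coefficients may vary. Theorem~\ref{thm:zero} shows that Hryniv's endpoint result has no analog for $n\ge3$.

The plan of the proof follows \cite{SS10}. From there we take the finite-dimensional extensions of weighted $l_2$-spaces, and the idea of gaining smoothness from the weak nonlinearity of the direct map. The splitting of the data into a small tail and a finite part was used for $n=2$ in \cite{PT,SS10}. To carry out this plan for $n>2$, we write the operator as a product of first-order factors (the Miura transformation, see \cite{DS,KPST}) and work in exterior powers, as in \cite{BDT}. The finite part is treated by the method of spectral mappings \cite{Yur}. Our proof that the main equation is solvable adapts the contour integration argument of \cite{B24}.

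Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} contains preliminaries and the factorization of the operator. In Section~\ref{sec:eq}, we solve the inverse problem for finite perturbations of the data. Section~\ref{sec:lin} is devoted to the linearized problem. Uniform stability and solvability are proved in Section~\ref{sec:stab}, and the case $\theta=0$ is settled in Section~\ref{sec:zero}. Appendix~\ref{app} establishes the weak nonlinearity of the direct map.

The following notations are used.
\begin{itemize}
\item $D=d/dx$. The space $W^s=W_2^s[0,1]$, $s\in\mathbb R$, consists of the restrictions of elements of $W_2^s(\mathbb R)$, and $\|\cdot\|_s$ is its norm.
\item $l_2^s$ is the space of sequences with the norm $(\sum_l l^{2s}|f_l|^2)^{1/2}$. We use the same symbols for spaces of vectors and matrices. A half-integer is an element of $\frac12+\mathbb Z$.
\item $E_{j,k}$ are the $n\times n$ matrix units, $J=\sum_jE_{j,j+1}$, $E=E_{n,1}$, and $[A,B]=AB-BA$.
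\item $\hat Q$ is the matrix induced by $Q$ on an exterior power of $\mathbb C^n$ by the Leibniz rule.
\item A tilde or a subscript $(i)$ marks the objects related to $\tilde\ell$ or $\ell_{(i)}$. A superscript $0$ marks the data and the solutions of the operator $D^n$.
\end{itemize}

\section{Main results}\label{sec:main}

\begin{defin}
For $\theta\ge0$, let $\mathfrak F^\theta$ be the set of matrices $F=[f_{j,k}]$ such that $F-J$ is lower triangular, has zero trace, and belongs to $W^\theta$. Put
$$
y^{[0]}=y,\qquad y^{[j]}=(y^{[j-1]})'-\sum_{k=1}^jf_{j,k}y^{[k-1]},\qquad \ell y=y^{[n]}.
$$
The domain of $\ell$ consists of the functions with absolutely continuous $y^{[0]},\dots,y^{[n-1]}$. We call $F$ an \emph{associated matrix} of $\ell$ and denote the set of all such operators by $\mathbf L^\theta$.
\end{defin}

Let $X^\theta$ be the space of matrices $U=\diag(u_1,\dots,u_n)\in W^\theta$ with zero trace. For $a\in\mathbb C$, the matrix $J+U-aE$ is associated with
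\begin{equation}\label{fact}
\ell=(D-u_n)\cdots(D-u_1)+a.
\end{equation}
We show in Section~\ref{sec:prelim} that every $\ell\in\mathbf L^\theta$ has such a factorization.

The equation $\ell y=\la y$ is equivalent to the system
\begin{equation}\label{sys}
Y'=(F+\la E)Y.
\end{equation}
Let $\mathcal C(x,\la)$ be its matrix solution with $\mathcal C(0,\la)=I$. Denote by $\Delta_k(\la)$ the minor of $\mathcal C(1,\la)$ in the rows $1,\dots,n-k$ and the columns $k+1,\dots,n$, so that $\Delta_0=\Delta_n=1$. Let $\Delta_k^+$ be the same minor with the column $k$ in place of $k+1$. For $k=\overline{1,n-1}$, the \emph{eigenvalues} $\{\la_{l,k}\}_{l\ge1}$ are the zeros of $\Delta_k$, counted with multiplicities. The \emph{weight numbers} $\be_{l,k}$ are the residues of the Weyl function $M_k=-\Delta_k^+/\Delta_k$ at these points. Together they form the \emph{spectral data}, which do not depend on the choice of $F$.

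The eigenvalues of $D^n$ are simple, and $(-1)^{n-k}\la^0_{l,k}>0$. Indeed, the Green function of $(-1)^{n-k}D^n$ with the boundary conditions of $\mathcal L_k$ is an oscillation kernel by Krein's theorem, and such kernels have positive, algebraically simple eigenvalues (see \cite[Chap.~10]{Kar} and \cite{GK}). We number $\la^0_{l,k}$ by increasing modulus. A sequence $\{\la_{l,k},\be_{l,k}\}$ will be identified with its regularization
$$
S=\{S_l\}_{l\ge1},\qquad S_l=\bigl(l^{1-n}(\la_{l,k}-\la^0_{l,k}),\ l^{-n}(\be_{l,k}-\be^0_{l,k})\bigr)_{k=1}^{n-1}.
$$

\begin{defin}
Let $\mathcal S$ be the set of $S\in l_2$ such that
$$
\la_{l,k}\ne\la_{j,k}\ \ (l\ne j),\qquad \la_{l,k}\ne\la_{j,k+1},\qquad\be_{l,k}\ne0.
$$
Put $z^*=(-1)^n\bar z$. Let $\mathcal S^+$ consist of those $S\in\mathcal S$ for which the sets $\{(\la_{l,k}^*,\be_{l,k}^*)\}_{l\ge1}$ and $\{(\la_{l,n-k},\be_{l,n-k})\}_{l\ge1}$ coincide for each $k$, and
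$$
\la_{l,p}\in\mathbb R,\ \ (-1)^{p+1}\be_{l,p}>0\ \text{ if } n=2p,\qquad (-1)^{p+1}\re\la_{l,p}>0\ \text{ if }n=2p+1.
$$
\end{defin}

These are the conditions used in \cite{B24,B26} for the self-adjoint case $i^{n+\nu}\tau_\nu\in\mathbb R$. The data $S=0$ of $D^n$ belong to $\mathcal S^+$, by \cite[Section~3]{B24} and the sign of $\la^0_{l,k}$. The set $\mathcal S$ is open in $l_2$.

\begin{ip}
Given the spectral data $S\in\mathcal S$, find $\ell$.
\end{ip}

Denote by $TU$ the termwise derivative at $t=0$ of the data of $J+tU$. Introduce the spaces
$$
\hat l_2^{\,\theta}=l_2^\theta\oplus\operatorname{span}\bigl\{\{l^{-j}\}\colon 1\le j\le\theta+\tfrac12\bigr\},\qquad \mathcal H^\theta=\hat l_2^{\,\theta}+TX^\theta,
$$
where the span is taken in each component, and $\|S\|_{\mathcal H^\theta}=\inf\{\|f\|_{\hat l_2^\theta}+\|U\|_\theta\colon S=f+TU\}$. By Proposition~\ref{prop:weak}, $\mathcal H^\theta=\hat l_2^{\,\theta}$ with equivalent norms unless $\theta$ is a half-integer. In that case the norm of the data is the size of their asymptotic coefficients plus the weighted norm of the remainder.

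\begin{defin}
For $\Omega,\de>0$, let $\mathcal S^\theta_{\Omega,\de}$ be the set of $S$ with $\|S\|_{\mathcal H^\theta}\le\Omega$ and
$$
|\la_{l,k}-\la_{j,k}|\ge\de\ \ (l\ne j),\qquad|\la_{l,k}-\la_{j,k+1}|\ge\de,\qquad|\be_{l,k}|\ge\de.
$$
For two such sequences, put $Z=\min\|S_{(1)}-S_{(2)}\|_{\mathcal H^\theta}$. The minimum is taken over the renumberings, for each $k$, of finitely many pairs $(\la_{l,k},\be_{l,k})$ in $S_{(2)}$.
\end{defin}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $\theta,\Omega,\de>0$. There exist $C>0$ and $a\in\mathbb C$, depending only on these numbers, with the following property. Suppose that $\ell_{(1)},\ell_{(2)}\in\mathbf L^\theta$ have spectral data in $\mathcal S^\theta_{\Omega,\de}$, and that each of them satisfies one of the conditions:
\begin{itemize}
\item[(a)] its data belong to $\mathcal S^+$, and $|\re\la_{l,p}|\ge\de$ if $n=2p+1$;
\item[(b)] it has an associated matrix with $\|F\|_0\le\Omega$.
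\end{itemize}
Then these operators have factorizations \eqref{fact} such that
\begin{equation}\label{mainest}
\|U_{(i)}\|_\theta\le C,\qquad C^{-1}Z\le\|U_{(1)}-U_{(2)}\|_\theta\le CZ.
\end{equation}
\end{thm}

In the self-adjoint case (a), only the data are constrained. Condition (b) covers non-self-adjoint operators. For equation \eqref{eqv}, the result reads as follows.

\begin{thm}\label{thm:tau}
Let $\theta>0$ and $\theta\ge n/2-1$. Then $\mathbf L^\theta$ consists of the operators \eqref{eqv} with $\tau\in\mathbf W^\theta$. Under the hypotheses of Theorem~\ref{thm:main}, we have $\|\tau_{(i)}\|_{\mathbf W^\theta}\le C$ and
$$
C^{-1}Z\le\sum_{\nu=0}^{n-2}\|\tau_{\nu,(1)}-\tau_{\nu,(2)}\|_{\nu+1-n+\theta}\le CZ,\qquad C=C(n,\theta,\Omega,\de).
$$
\end{thm}

Theorem~2.7 of \cite{B26} is the upper estimate in case (a) for $\theta=n-1$, restricted to a fixed affine subspace $\tilde S+l_2^{n-1}$ of $\mathcal H^{n-1}$. The next theorem provides solutions in every class of the scale. For $\theta=n-2$ and $\theta=n-1$, see \cite{B24} and \cite[Proposition~2.5]{B26}.

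\begin{thm}\label{thm:ex}
Let $\theta>0$, and let $\tilde S\in\mathcal S^+$ be the data of an operator in $\mathbf L^\theta$. Then $\tilde S\in\mathcal H^\theta$, and each $S\in\mathcal S^+$ with $S-\tilde S\in l_2^\theta$ is the data of a unique operator in $\mathbf L^\theta$. In particular, for $\theta<1/2$, a sequence $S\in\mathcal S^+$ is the data of an operator in $\mathbf L^\theta$ if and only if $S\in l_2^\theta$.
\end{thm}

\begin{thm}\label{thm:zero}
Let $n\ge3$. Let $S_{(m)}$ be obtained from the data of $D^n$ by changing the signs of $\be^0_{m,1}$ and $\be^0_{m,n-1}$. The sequences $S_{(m)}$ belong to $\mathcal S^+$, are bounded in $l_2$, and are the data of operators \eqref{eqv} with smooth coefficients. Nevertheless, for some $c>0$ and all large $m$,
$$
\|\tau_{n-2,(m)}\|_{-1}\ge c\sqrt m,
$$
and $\|F_{(m)}\|_0\to\infty$ for any choice of associated matrices.
\end{thm}

The eigenvalues and the numbers $|\be_{l,k}|$ in this example are those of $D^n$. Hence stronger separation conditions of the kind used in \cite{Hr} cannot restore uniform stability at $\theta=0$.

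\begin{remark}
As in \cite{B26}, our constants come from compactness and are not explicit. For $\theta\ge1/2$, we do not describe which asymptotic coefficients occur. This is why a reference operator remains in Theorem~\ref{thm:ex}, although the stability theorems need none.
\end{remark}

\section{Preliminaries and factorization}\label{sec:prelim}

The matrix of \emph{Weyl solutions} $\Phi(x,\la)$ solves \eqref{sys}, is unit lower triangular at $x=0$, and satisfies $\Phi_{j,k}(1,\la)=0$ for $j+k\le n$. Denote its columns by $\Phi_k$, and the rows of $\Psi=\Phi^{-1}$ by $\Psi_k$. We have $\det\Phi=1$ and $M_k=\Phi_{k+1,k}(0,\cdot)$. Comparison of the minors of $\Phi(1,\la)=\mathcal C(1,\la)\Phi(0,\la)$ gives
\begin{equation}\label{anti}
\Psi_{k,n+1-k}(1,\la)=1/\Phi_{n+1-k,k}(1,\la)=\pm\Delta_k(\la)/\Delta_{k-1}(\la).
\end{equation}
The function $\Phi_{1,k}$ is the solution of $\ell y=\la y$ which is asymptotic to $x^{k-1}/(k-1)!$ at $0$ and is $O((1-x)^{n-k})$ at $1$. So $\Phi_{1,k}$ and, by \eqref{anti}, $\Delta_k$ depend only on $\ell$.

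Let $h_1(\la)\le\dots\le h_n(\la)$ be the real parts of the $n$-th roots of $\la$, and put $c_k=(-1)^{n-k}(\pi/\sin\frac{\pi k}n)^n$.

\begin{prop}[{\cite[Section~2]{B22}, \cite[Section~2]{B24}, \cite[Appendix~A]{B26}}]\label{prop:known}
Let $F\in\mathfrak F^0$. With a suitable numbering $l=1,2,\dots$,
\begin{equation}\label{asympt}
\la_{l,k}=c_k(l+\chi_k+o(1))^n,
\end{equation}
where $\chi_k$ does not depend on $F$. The functions $\Delta_k\Phi_k$ and $\Delta_{k-1}\Psi_k$ are entire in $\la$. There are radii $r_q\to\infty$, independent of $F$, such that
\begin{equation}\label{estPhi}
|\Phi_{j,k}|\le C|\la|^{(j-k)/n}e^{xh_k(\la)},\qquad|\Psi_{k,j}|\le C|\la|^{(k-j)/n}e^{-xh_k(\la)}
\end{equation}
for $|\la|=r_q$ and large $q$. For $F=J$, the estimates for $\Phi_{k+1}$ and $\Psi_k$ also hold when $\la=c_k\rho^n$, $|\rho-l-\chi_k|\le1$, and $l$ is large. Finally, $\be^0_{l,k}=-n\la^0_{l,k}(1+o(1))$.
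\end{prop}

We need three elementary facts.

\textbf{(F-1)} If $F_{(m)}\to F$ weakly in $L_2$, and the data of $F_{(m)}$ converge in $l_2$ to $S\in\mathcal S$, then $S$ is the data of $F$. Indeed, the solutions $\mathcal C_{(m)}$ are bounded in $W^1$ and so converge uniformly in $x$. Hence $\Delta_k$ and $\Delta_k^+$ converge locally uniformly, and Hurwitz's theorem applies.

\textbf{(F-2)} If $\zeta\ne0$ and $\re\zeta\le0$, then $\{e^{l\zeta x}\}_{l\ge1}$ is a Bessel sequence in $L_2[0,1]$. This follows from Bessel's inequality for $\re\zeta=0$ and from Hilbert's inequality for $\re\zeta<0$.

\textbf{(F-3)} Let $f=\sum_\zeta b_\zeta e^{\rho\zeta x}$, where $\zeta$ runs over a fixed finite set and $|\rho|\ge1$. Then each term is bounded on $[0,1]$ by $C\max_{[0,1]}|f|$. This is the equivalence of norms in a finite-dimensional space, applied on intervals of length $1/|\rho|$.

Two matrices of $\mathfrak F^0$ are called \emph{equivalent} if their systems \eqref{sys} are related by a substitution $Y\mapsto N(x)Y$, where $N\in W^1$ is unit lower triangular. Note that $NE=EN=E$. Equivalent matrices define the same operator, and $\Phi$ changes to $N\Phi$.

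\begin{lem}\label{lem:miura}
For $s\ge0$ and $R>0$, there exist $a\in\mathbb C$ and a bounded Lipschitz map $F\mapsto U\in X^s$ on $\{F\in\mathfrak F^s\colon\|F\|_s\le R\}$ such that $J+U-aE$ is equivalent to $F$. If $F$ is equivalent to a matrix of $\mathfrak F^\theta$, then $U\in X^\theta$.
\end{lem}

\begin{proof}
No two roots of $\zeta^n=i$ are conjugate, so we can order them by $\re\zeta_1>\dots>\re\zeta_n$. Let $a=ir^n$ with $r\ge1$, and let $Y$ solve \eqref{sys} for $\la=a$ with $Y(0)=[(r\zeta_k)^{j-1}]_{j,k=1}^n$. Then $\mathcal Z=Y(0)^{-1}Y$ satisfies $\mathcal Z'=(r\diag(\zeta_k)+Q)\mathcal Z$ and $\mathcal Z(0)=I$. Here $\|Q\|_0\le C(R)$, because $F-J$ is lower triangular.

The vector $w=e^{-r(\zeta_1+\dots+\zeta_k)x}\mathcal Z_1\wedge\dots\wedge\mathcal Z_k$ solves $w'=(rA+\hat Q)w$. The matrix $A$ is diagonal, its first entry is zero, and its other diagonal entries have negative real parts. By Gronwall's inequality, $w$ is bounded uniformly in $r$. The integral equations then give $w_j=O(r^{-1/2})$ for $j>1$, and $w_1=\exp\int_0^x\hat Q_{1,1}+O(r^{-1/2})$. The leading principal minor $m_k$ of $Y$ equals $r^{k(k-1)/2}e^{r(\zeta_1+\dots+\zeta_k)x}$ times a fixed linear combination of the $w_j$, whose coefficients are Vandermonde determinants. Thus we can fix $r=r(R)$ so that all $|m_k|$ are bounded away from zero.

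Therefore $Y=NY_+$, with $N$ unit lower triangular and $Y_+$ upper triangular. The system for $Y_+$ has the matrix $F_++aE$, where $F_+$ is equivalent to $F$. This matrix equals $Y_+'Y_+^{-1}$ and so is upper triangular. Hence $F_+=J+U-aE$, where $u_1+\dots+u_k=m_k'/m_k$. The map $F\mapsto Y\in W^{s+1}$ is bounded and Lipschitz on the ball, which proves the first claim. The minors $m_k$ are unchanged by equivalence, and solutions of a system in $\mathfrak F^\theta$ belong to $W^{\theta+1}$. This proves the second claim.
\end{proof}

Now let $\theta>0$ and $\theta\ge n/2-1$, and put $\mathcal W_j=W^{\theta+1-j}$. Multiplication $W^{s_1}\times W^{s_2}\to W^s$ is continuous if $s_1+s_2\ge0$, $s\le\min\{s_1,s_2\}$, and $s<s_1+s_2-1/2$ (see \cite[Theorem~8.3.1]{Hor}). Consequently, on $[0,1]$ and on $\mathbb R$,
\begin{equation}\label{mult}
\mathcal W_j\cdot\mathcal W_k\subset\mathcal W_{j+k}\quad(j,k\ge0,\ j+k\le n),\qquad D\mathcal W_j\subset\mathcal W_{j+1}.
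\end{equation}
The Leibniz rule holds by density. Thus, for $\tau\in\mathbf W^\theta$, the expression $\ell_\tau=D^n+\sum_{\nu\le n-2}p_\nu D^\nu$ is a bounded operator $\mathcal W_0\to\mathcal W_n$. The map $\tau\mapsto\{p_\nu\}$ is a triangular linear automorphism of $\mathbf W^\theta$. We identify $\ell_\tau$ with $\ell\in\mathbf L^\theta$ if, for all $\la$ and all smooth $f$, the solutions of $\ell_\tau y=\la y+f$ in $\mathcal W_0$ are exactly the solutions of $\ell y=\la y+f$.

\begin{lem}\label{lem:tau}
This identification is a bijection between $\mathbf W^\theta$ and $\mathbf L^\theta$. For fixed $a$, the map $U\mapsto\tau$ given by \eqref{fact} is Lipschitz on balls of $X^\theta$. On every ball of $\mathbf W^\theta$, it has a bounded Lipschitz right inverse for a suitable $a$.
\end{lem}

\begin{proof}
By \eqref{mult}, expansion of \eqref{fact} gives $\ell_\tau$, where $\tau$ is a continuous polynomial in $U$. Each factor $D-u_j=e^{\int u_j}De^{-\int u_j}$ maps $\mathcal W_{j-1}$ onto $\mathcal W_j$, and $(D-u_j)y\in\mathcal W_0$ implies $y\in\mathcal W_0$. Hence $\ell_\tau$ is identified with $\ell$. Moreover, $\ell_\tau-a$ is onto, so the preimage of the smooth functions is dense in $\mathcal W_0$. Therefore $\ell$ determines $\tau$. Conversely, $\tau$ determines $\ell$, since the graph of $\ell$ is the closure in $C[0,1]\times L_1$ of the pairs $(y,\ell y)$ with smooth $\ell y$.

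It remains to construct the right inverse. On $\mathbb R$, send $w\in\mathcal W_1^n$ to the coefficients of
$$
(D-\zeta_n-w_n)\cdots(D-\zeta_1-w_1)-(D^n-i).
$$
This is a polynomial map into $\prod_{\nu=0}^{n-1}\mathcal W_{n-\nu}$. Its differential at zero is a Fourier multiplier, whose $j$-th column consists of the coefficients of
$$
\pi_j(z)=-\prod_{q>j}(z+i\xi-\zeta_q)\prod_{q<j}(z-\zeta_q).
$$
The coefficient of $z^\nu$ is $O((1+|\xi|)^{n-1-\nu})$. The matrix $[\pi_j(\zeta_q)]$ is triangular, so the determinant of the multiplier is a nonzero constant times $\prod_{j<q}(i\xi+\zeta_j-\zeta_q)$. Its modulus is at least $c(1+|\xi|)^{n(n-1)/2}$. Thus the differential is an isomorphism, and the map has a Lipschitz inverse near zero.

Write $p_\nu=\si_\nu^{(n-1-\nu)}$ on $(0,1)$, where $\si_\nu\in W_2^\theta(\mathbb R)$ depends linearly and boundedly on $p_\nu$. In the variable $t=rx$, the expression $r^{-n}\ell_\tau$ has the coefficients $D_t^{n-1-\nu}(r^{-1}\si_\nu(t/r))$. Their norms are $O(r^{-1/2})$ uniformly on a ball of $\mathbf W^\theta$. For large $r$, we apply the local inverse and put $u_j(x)=r(\zeta_j+w_j(rx))$ and $a=ir^n$. We have $\sum u_j=0$, because the coefficient of $D^{n-1}$ vanishes.
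\end{proof}

\section{Main equation}\label{sec:eq}

Let $S\in\mathcal S$. A meromorphic row $B=(B_1,\dots,B_n)$ is called \emph{admissible} for $S$ if each $B_k$ has no singularities except for at most simple poles at the points $\la_{l,k}$, and
\begin{equation}\label{res}
\operatorname*{Res}_{\la=\la_{l,k}}B_k=\be_{l,k}B_{k+1}(\la_{l,k}).
\end{equation}
If $S$ is the data of $F$, then the rows of $\Phi$ are admissible. Indeed, the difference of the two sides of \eqref{res} satisfies the boundary conditions of $\mathcal L_{k+1}$ (zero initial conditions if $k=n-1$), so it vanishes. In particular, $\be_{l,k}$ depends only on $\ell$.

Since neighboring spectra are disjoint, admissibility near a point $\mu$ means that $BN_\mu^{-1}$ is holomorphic there, where
\begin{equation}\label{Nmu}
N_\mu^{\pm1}=I\pm\sum_{(l,k)\colon\la_{l,k}=\mu}\frac{\be_{l,k}E_{k+1,k}}{\la-\la_{l,k}}.
\end{equation}
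Hence, if $\Xi$ has admissible rows in a domain and $\det\Xi=1$, then $B$ is admissible in that domain if and only if $B\Xi^{-1}$ is holomorphic.

Fix $\theta>0$ and $\tilde F\in\mathfrak F^\theta$ with data $\tilde S\in\mathcal S$. Suppose that $S$ differs from $\tilde S$ in finitely many terms. Choose a circle $\Gamma$ centered at zero that passes through no eigenvalue of $S$ or $\tilde S$ and encloses the eigenvalues of all the differing terms. Let $e_k$ be the columns of $I$, and define a unit lower triangular matrix $\Xi$ by its columns:
$$
\Xi_n=e_n,\qquad\Xi_k(\la)=e_k+\sum_{\la_{l,k}\text{ inside }\Gamma}\frac{\be_{l,k}\Xi_{k+1}(\la_{l,k})}{\la-\la_{l,k}}.
$$
Its rows are admissible inside $\Gamma$. Put $G=\tilde\Phi\,\Xi^{-1}$.

Let $H_-\subset L_2(\Gamma)$ be the Hardy space of rows holomorphic outside $\Gamma$ and vanishing at infinity, and let $\Pi_-$ be the orthogonal projection onto it. The Toeplitz operator $\mathcal A(x)v=\Pi_-(vG(x,\cdot))$ in $H_-$ has a continuous symbol with determinant $1$. So it is Fredholm of index zero (see \cite{BS}). Our \emph{main equation} is
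\begin{equation}\label{maineq}
\mathcal A(x)(P-I)=-\Pi_-G,\qquad P=I+P_1(x)\la^{-1}+\dots,
\end{equation}
understood row by row. It says that $PG$ extends holomorphically inside $\Gamma$. When $\mathcal A(x)$ is invertible for all $x$, put
$$
F_S=\tilde F+[P_1,E].
$$
As a function of $x$ with values in $C(\Gamma)$, the symbol $G$ is of class $W^{\lceil\theta\rceil}$. Hence $P_1\in W^{\lceil\theta\rceil}$ and $F_S\in\mathfrak F^\theta$.

\begin{lem}\label{lem:uniq}
If $S$ is the data of $F\in\mathfrak F^0$, then $\mathcal A(x)$ is invertible for all $x\in[0,1]$, and $F$ is equivalent to $F_S$.
\end{lem}

\begin{proof}
The matrix $P=\Phi\tilde\Psi$ is holomorphic outside $\Gamma$. By \eqref{estPhi}, $P_{j,k}=O(|\la|^{(j-k)/n})$ for $|\la|=r_q$. Hence $P=P_0+P_1\la^{-1}+\dots$, where $P_0$ is lower triangular. The relation
\begin{equation}\label{odeP}
P'=(F+\la E)P-P(\tilde F+\la E)
\end{equation}
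gives $P_0'=FP_0-P_0\tilde F-[P_1,E]$. The entries $(j,j+1)$ of this identity show that all the diagonal entries of $P_0$ coincide. They equal $1$, since $\det P_0=1$ and $P_0(0)$ has unit diagonal. Passing to an equivalent matrix $F$, we get $P_0=I$ and $F=\tilde F+[P_1,E]$.

The matrix $PG=\Phi\,\Xi^{-1}$ is holomorphic and invertible inside $\Gamma$, so $P$ solves \eqref{maineq}. If $\mathcal A(x)v=0$, then $vP^{-1}=(vG)(PG)^{-1}$ is entire and vanishes at infinity. Thus $v=0$.
\end{proof}

Taking $S=\tilde S$, we see that the data determine the operator.

\begin{lem}\label{lem:solv}
If $S\in\mathcal S^+$, then $\mathcal A(x)$ is invertible for all $x\in[0,1]$, and $S$ is the data of $F_S$.
\end{lem}

\begin{proof}
\textit{Step 1. Two Liouville arguments.} Suppose that $B$ is admissible in $\mathbb C$ and that, for some $k$,
\begin{equation}\label{estB}
|B_k(\la)|\le C|\la|^{-k/n}e^{xh_k(\la)},\qquad|\la|=r_q.
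\end{equation}
\begin{itemize}
\item[(i)] If $B_k$ is entire and $xh_k\le0$, then $B_k=0$. Consequently, $B_{k-1}$ is entire.
\item[(ii)] If $B_k$ vanishes at all $\la_{l,k-1}$ and $(1-x)h_k\ge0$, then $B_k=0$. Consequently, $B_{k+1}$ vanishes at all $\la_{l,k}$.
\end{itemize}
Claim (i) is clear. For (ii), put $\Delta_k=\tilde\Delta_k\prod_l(\la-\la_{l,k})/(\la-\tilde\la_{l,k})$, a finite product. The function $B_k\Delta_k/\Delta_{k-1}$ is entire. By \eqref{anti} and \eqref{estPhi}, it is $O(|\la|^{(k-n-1)/n}e^{(x-1)h_k})$ on the circles, so it vanishes.

\textit{Step 2. Injectivity.} Let $\mathcal A(x)v=0$. The row $B$ equal to $v\tilde\Phi$ outside $\Gamma$ and to $(vG)\Xi$ inside is admissible and satisfies \eqref{estB} for all $k$. Put $B_k^*(\la)=\overline{B_k(\la^*)}$. By the symmetry of $S$, the function $B^*_{n+1-k}$ has poles only at the points $\la_{l,k-1}$, with the residues $\be_{l,k-1}B^*_{n+2-k}(\la_{l,k-1})$. Since $h_{n+1-k}(\la^*)=-h_k(\la)$, we have $B_kB^*_{n+1-k}=O(|\la|^{-1-1/n})$ on the circles. The sum of the residues of this product in $|\la|<r_q$ is $\Sigma_k+\Sigma_{k-1}$, where $\Sigma_0=0$ and
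$$
\Sigma_k=\sum_{|\la_{l,k}|<r_q}\be_{l,k}\,(B_{k+1}B^*_{n+1-k})(\la_{l,k}).
$$
By induction on $k$, $\Sigma_k\to0$ as $q\to\infty$.

If $n=2p$, then $\Sigma_p=\sum\be_{l,p}|B_{p+1}(\la_{l,p})|^2$, and the sign condition gives $B_{p+1}(\la_{l,p})=0$ for all $l$. If $n=2p+1$, the imaginary axis separates $\{\la_{l,p}\}$ from $\{\la_{l,p+1}\}$. Integrating $B_{p+1}B^*_{p+1}$ around half-discs, we get $\int_{\mathbb R}|B_{p+1}(it)|^2dt=2\pi\lim|\Sigma_p|=0$, so $B_{p+1}=0$. In both cases, $h_k\le0$ for $k\le p$, and $h_k\ge0$ for $k>n-p$. Apply (i) for $k=p,\dots,1$ and (ii) for $k=n-p+1,\dots,n$. This yields $B=0$ and $v=0$.

\textit{Step 3. The data of $F_S$.} Let $P$ solve \eqref{maineq}. Liouville's theorem gives $\det P=1$. Define $\Phi$ as $P\tilde\Phi$ outside $\Gamma$ and as $(PG)\Xi$ inside. Its rows are admissible. The matrix $\Phi'\Phi^{-1}$ is entire and equals $\la E+F_S+O(\la^{-1})$ at infinity. So $\Phi$ solves \eqref{sys} with $F=F_S$.

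Let $B$ be the $j$-th row of $\Phi$. At $x=0$, the functions $B_k-\de_{j,k}$ with $k\ge j$ satisfy \eqref{estB}. Arguing as in (i) for $k=n,\dots,j$, we see that they vanish. At $x=1$, the functions $B_k$ with $k\le n-j$ satisfy \eqref{estB}, and they vanish by (ii) for $k=1,\dots,n-j$. Thus $\Phi$ is the matrix of Weyl solutions of $F_S$. By \eqref{res}, each $\la_{l,k}$ is a pole of $\Phi_k$ and hence an eigenvalue, with the weight number $\be_{l,k}$. Counting by \eqref{asympt} shows that these eigenvalues are simple and that there are no others.
\end{proof}

\section{Linearized problem}\label{sec:lin}

The following proposition, proved in Appendix~\ref{app}, says that the direct map is linear up to a smoother term.

\begin{prop}\label{prop:weak}
Suppose that $\si>0$ is not a half-integer and that $\si\le\si'<\si+\min\{\si,1\}$. Then $T\colon X^\si\to\hat l_2^{\,\si}$ is bounded. For each $R$, there is $l_0$ with the following properties. If $F=J+U$, $\|U\|_\si\le R$, and $l>l_0$, then $\Delta_k(c_k\rho^n)$ has exactly one zero in the disc $|\rho-l-\chi_k|<1/4$. The corresponding data are
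\begin{equation}\label{weak}
S_l=(TU)_l+\mathcal N_l(U),\qquad l>l_0.
\end{equation}
The map $\mathcal N$, with $\mathcal N_l=0$ for $l\le l_0$, is holomorphic, bounded, and Lipschitz from this ball to $\hat l_2^{\,\si'}$.
\end{prop}

\begin{lem}\label{lem:lin}
The kernel of $T$ in $X^0$ is finite-dimensional. There is a linear operator $\mathcal R$, bounded from $l_2^\theta$ to $X^\theta$ for every $\theta\ge0$, such that $T\mathcal R=I$.
\end{lem}

\begin{proof}
In this proof, $\Phi$, $\Psi$, and $\Delta_k$ refer to $F=J$, and a dot denotes the derivative at $t=0$ along $J+tU$. We have $(\Psi\dot\Phi)'=\Psi U\Phi$. The matrix $\Psi\dot\Phi$ is strictly lower triangular at $x=0$ and upper triangular at $x=1$. Hence
\begin{equation}\label{var}
\Psi_j\dot\Phi_k=\int_0^x\Psi_jU\Phi_k\ \ (j\le k),\qquad\Psi_j\dot\Phi_k=-\int_x^1\Psi_jU\Phi_k\ \ (j>k).
\end{equation}
In particular, $\dot M_j=-\int_0^1\Psi_{j+1}U\Phi_j$. The principal part of $\dot M_k$ at $\la^0_{l,k}$ is
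\begin{equation}\label{pp}
\dot\be_{l,k}(\la-\la^0_{l,k})^{-1}+\be^0_{l,k}\dot\la_{l,k}(\la-\la^0_{l,k})^{-2}.
\end{equation}

\textit{Step 1. The kernel.} Let $TU=0$ and $V=\dot\Phi\Psi$. Near an eigenvalue, the perturbed matrix $\Phi$ is a holomorphic invertible matrix times the factor \eqref{Nmu}, formed with the perturbed $\la_{l,k}$ and $\be_{l,k}$. The $t$-derivative of this factor vanishes, so $V$ is entire in $\la$. By \eqref{var} and \eqref{estPhi}, $V_{j,k}=O(|\la|^{(j-k)/n})$ on the circles. Thus $V$ is independent of $\la$ and lower triangular. It has zero trace and satisfies
\begin{equation}\label{odeV}
V'+[V,J+\la E]=U.
\end{equation}
Put $\la=0$. The entries $(j,j+1)$ show that the diagonal of $V$ is scalar, hence zero. For $j>k$, we get $V_{j,k}'=V_{j+1,k}-V_{j,k-1}$, where entries with indices out of range are zero. By descending induction on $j-k$, the entries of $V$ are polynomials of degree at most $n-2$. The same then holds for $U$.

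\textit{Step 2. A biorthogonal system.} Fix $k$. Put $K=\Phi_{k+1}(x,\mu)\Psi_k(x,\mu)$, let $K_-$ be its strictly lower triangular part, and let $V=K/(\la-\mu)+K_-/\mu$. Since $K'=[J+\mu E,K]$, the left-hand side of \eqref{odeV} equals $[K,E]+(K_-'+[K_-,J])/\mu$. This matrix is lower triangular and independent of $\la$. It is also upper triangular, because $V$ is upper triangular at $\la=0$. So \eqref{odeV} holds with the traceless matrix
$$
U=U_k(x,\mu):=-\mu^{-1}\diag K'(x,\mu).
$$
For this $U$, we have $\Psi U\Phi=(\Psi V\Phi)'$. The matrix $\Psi(x,\la)\Phi(x,\mu)$ is unit lower triangular at $x=0$. At $x=1$, it is upper triangular, and its diagonal is found from \eqref{anti}. Also, $\Psi K_-\Phi$ is upper triangular at $x=1$. Evaluating the entry $(j+1,j)$ of $\Psi V\Phi$ at both ends, we obtain
$$
\dot M_j(\la)=\de_{j,k}\Bigl(\frac1\mu+\frac{1-g(\mu)/g(\la)}{\la-\mu}\Bigr),\qquad g=\frac{\Delta_k^2}{\Delta_{k-1}\Delta_{k+1}}.
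$$
The function $g$ has a double zero at $\la^0_{l,k}$. By \eqref{pp}, the operator $T$ therefore sends the matrices
\begin{equation}\label{basis}
l^{n-1}\be^0_{l,k}\,\partial_\mu U_k(\cdot,\la^0_{l,k}),\qquad l^nU_k(\cdot,\la^0_{l,k})
\end{equation}
to the unit sequences corresponding to $\la_{l,k}$ and $\be_{l,k}$. Let $\mathcal R$ send these unit sequences to \eqref{basis}.

\textit{Step 3. Boundedness.} Let $\mu=c_k\rho^n$ and $|\rho-l-\chi_k|\le1$, with $l$ large. Then $h_{k+1}(\mu)-h_k(\mu)=O(1)$ (see \eqref{omega}), so $\diag K=O(1/l)$ by Proposition~\ref{prop:known}. The entries of $K$ are sums of exponentials $e^{\rho\zeta x}$, where $\zeta$ runs over the differences of the $n$-th roots of $c_k$. Differentiation removes $\zeta=0$. Thus, by (F-3),
$$
l^nU_k(x,\mu)=\sum_{\zeta\ne0}b_{l,\zeta}(\rho)e^{\rho\zeta(x-x_\zeta)},
$$
where $x_\zeta=0$ for $\re\zeta\le0$, $x_\zeta=1$ otherwise, and the $b_{l,\zeta}$ are holomorphic and uniformly bounded. We have $l^{n-1}\be^0_{l,k}\partial_\mu=O(l^n)\partial_\rho$, and $\la^0_{l,k}$ corresponds to $\rho=l+\chi_k+O(e^{-cl})$ by \eqref{d0}. Hence the matrices \eqref{basis} are combinations of the functions $(x-x_\zeta)^je^{(l+\chi_k)\zeta(x-x_\zeta)}$, $j=0,1$, with bounded coefficients, up to errors that are exponentially small with all derivatives. By (F-2), $\mathcal R\colon l_2^\theta\to X^\theta$ is bounded for integer $\theta\ge0$. Interpolation gives the remaining $\theta$. Finally, $T\mathcal R=I$ on $l_2$, since each term of $TU$ is continuous on $X^0$.
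\end{proof}

\begin{cor}\label{cor:apr}
For $\theta>0$ and $U\in X^\theta$, we have $\|U\|_\theta\le C(\|TU\|_{\mathcal H^\theta}+\|U\|_0)$.
\end{cor}

\begin{proof}
Write $TU=f_0+f_1+TU_1$, where $f_0\in l_2^\theta$, $U_1\in X^\theta$, and $f_1$ lies in the finite-dimensional summand $\mathcal P\subset l_2$ of $\hat l_2^{\,\theta}$. Then $U-U_1-\mathcal Rf_0$ belongs to $(\mathcal R\mathcal P+\ker T)\cap X^\theta$. On this fixed finite-dimensional space, the norms $\|\cdot\|_\theta$ and $\|\cdot\|_0$ are equivalent. Hence $\|U\|_\theta\le C(\|f_0\|_{l_2^\theta}+\|U_1\|_\theta+\|U\|_0)$. It remains to take the infimum.
\end{proof}

\section{Uniform stability}\label{sec:stab}

We begin with a local result for low smoothness, where there are no asymptotic coefficients.

\begin{lem}\label{lem:loc}
Let $0<s<1/2$. Suppose that $S^\circ\in\mathcal S\cap l_2^s$ belongs to $\mathcal S^+$ or is the data of an operator in $\mathbf L^0$. Then there is a bounded Lipschitz map $S\mapsto F_S\in\mathfrak F^s$ on a neighborhood of $S^\circ$ in $l_2^s$ such that every $F\in\mathfrak F^0$ with data $S$ in this neighborhood is equivalent to $F_S$.
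\end{lem}

\begin{proof}
For small $U\in X^s$, let $\mathcal F(U)$ be the data of $J+U$. Its terms with $l>l_0$ are given by \eqref{weak}, and the others are analytic continuations of the simple data of $D^n$. By \eqref{asympt}, this lists all the eigenvalues. The map $\mathcal F$ is holomorphic with values in $\hat l_2^{\,s}=l_2^s$, and its differential at zero is $T$. Applying the inverse function theorem to $\mathcal F\circ\mathcal R$, we get a holomorphic right inverse of $\mathcal F$ on a ball $\{\|S\|_{l_2^s}<\varepsilon\}\subset\mathcal S$.

Choose $l_1$ so that the part of $S^\circ$ with $l>l_1$ has norm less than $\varepsilon$. For $S$ near $S^\circ$, define $\tilde S$ by $\tilde S_l=0$ for $l\le l_1$ and $\tilde S_l=S_l$ for $l>l_1$. Then $\tilde S$ is the data of a matrix $\tilde F=J+\tilde U\in\mathfrak F^s$ that depends holomorphically on $S$.

Now apply Section~\ref{sec:eq} to $\tilde F$ and $S$. One circle $\Gamma$ serves for all $S$ near $S^\circ$, and the symbol $G\in W_2^1([0,1];C(\Gamma))$ is holomorphic in $S$. At $S^\circ$, the operators $\mathcal A(x)$ are invertible by Lemma~\ref{lem:uniq} or Lemma~\ref{lem:solv}. So they remain invertible nearby, and $P_1\in W^1$ is holomorphic in $S$. Thus $F_S$ is bounded and Lipschitz on a smaller neighborhood. The equivalence follows from Lemma~\ref{lem:uniq}.
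\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=\min\{\theta,1\}/3$. By Proposition~\ref{prop:weak}, the embedding $\mathcal H^\theta\subset l_2^s$ is compact. In particular, the term $o(1)$ in \eqref{asympt} is uniform on bounded sets of $\mathcal H^\theta$. Hence only finitely many renumberings of $S_{(2)}$ lie in such a set, and the minimum $Z$ is attained. Replacing $\Omega$ by $3\Omega$, we may assume that $Z=\|S_{(1)}-S_{(2)}\|_{\mathcal H^\theta}$.

\textit{Step 1. Low smoothness.} Let $\mathcal K$ be the closure in $l_2^s$ of the set of all data allowed by the theorem. It is a compact subset of $\mathcal S$. Each point of $\mathcal K$ belongs to $\mathcal S^+$ or, by (F-1), is the data of an operator in $\mathbf L^0$. Cover $\mathcal K$ by finitely many neighborhoods from Lemma~\ref{lem:loc}. If $S_{(1)}$ and $S_{(2)}$ lie in one of them, use it for both operators. Otherwise, their distance is at least the Lebesgue number of the cover, and we use any neighborhoods containing them. In either case, we obtain associated matrices with $\|F_{(i)}\|_s\le C$ and $\|F_{(1)}-F_{(2)}\|_s\le CZ$. They are equivalent to matrices of $\mathfrak F^\theta$. Lemma~\ref{lem:miura} now gives a fixed number $a$ and factorizations with $U_{(i)}\in X^\theta$ such that
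\begin{equation}\label{ind}
\|U_{(i)}\|_\si\le C,\qquad\|U_{(1)}-U_{(2)}\|_\si\le CZ
\end{equation}
for $\si=s$.

\textit{Step 2. Raising the smoothness.} Suppose that \eqref{ind} holds for some $\si\in[s,\theta)$ that is not a half-integer. Let $\si<\si'\le\theta$ and $\si'<\si+s$. Adding $a$ to an operator shifts its eigenvalues and keeps its weight numbers. So it adds $a\mathbf e$ to the data, where $\mathbf e_l=(l^{1-n},0)_{k=1}^{n-1}$ and $\mathbf e\in\hat l_2^{\,\theta}$. Since \eqref{asympt} is uniform, our numbering agrees with that of Proposition~\ref{prop:weak} beyond a uniform index $l_0$. Hence
\begin{equation}\label{key}
(TU_{(i)})_l=\bigl(S_{(i)}-a\mathbf e-\mathcal N(U_{(i)})\bigr)_l,\qquad l>l_0.
\end{equation}
The terms $(TU)_l$ with $l\le l_0$ are bounded by $C\|U\|_s$. Therefore
$$
\|TU_{(i)}\|_{\mathcal H^{\si'}}\le C,\qquad\|T(U_{(1)}-U_{(2)})\|_{\mathcal H^{\si'}}\le CZ.
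$$
Corollary~\ref{cor:apr} yields \eqref{ind} for $\si'$. Finitely many such steps lead to $\theta$. This proves both upper bounds in \eqref{mainest}.

\textit{Step 3. The lower bound.} This step applies to any factorizations with a common $a$ and bounded $|a|+\|U_{(i)}\|_\theta$. Put $\eta=\|U_{(1)}-U_{(2)}\|_\theta$. Since $Z\le2\Omega$, we may assume that $\eta$ is small. By \eqref{key} with $\si'=\theta$, the part of $S_{(1)}-S_{(2)}$ with $l>l_0$ has norm at most $C\eta$ in $\mathcal H^\theta$.

For $l\le l_0$, consider the circles of radius $\de/3$ around $\la_{l,k,(1)}$. By compactness and (F-1), $|\Delta_{k,(1)}|\ge c>0$ on these circles, uniformly. The functions $\Delta_k$ and $\Delta_k^+$ are Lipschitz in $U$ there. By Rouch\'e's theorem, each circle contains exactly one zero of $\Delta_{k,(2)}$. Its index is at most $l_0$, by the bound just proved for $l>l_0$. Give this zero the index $l$. The contour integrals of $\la\,\partial_\la\Delta_k/\Delta_k$ and $M_k$ show that the two eigenvalues, and the two weight numbers, differ by at most $C\eta$. Thus $Z\le C\eta$.
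\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The description of $\mathbf L^\theta$ and the upper bounds follow from Lemma~\ref{lem:tau} and \eqref{mainest}. For the lower bound, apply Step~3 to the factorizations given by the right inverse in Lemma~\ref{lem:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Lemma~\ref{lem:miura} and Proposition~\ref{prop:weak} give $\tilde S\in\mathcal H^\theta$. Let $S_{(m)}$ coincide with $S$ for $l\le m$ and with $\tilde S$ for $l>m$. By \eqref{asympt}, for large $m$ these sequences lie in one set $\mathcal S^\theta_{\Omega,\de}$ and satisfy (a). By Lemma~\ref{lem:solv}, they are the data of operators in $\mathbf L^\theta$. Theorem~\ref{thm:main} provides factorizations with a common $a$ and $\|U_{(m)}\|_\theta\le C$. A subsequence converges weakly in $X^\theta$, and the limit operator has the data $S$ by (F-1). Uniqueness follows from Lemma~\ref{lem:uniq}. For the last assertion, take $\tilde S=0$ and recall that $\mathcal H^\theta=l_2^\theta$ for $\theta<1/2$.
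\end{proof}

\section{Case $\theta=0$}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Put $k_1=1$ and $k_2=n-1$. Neither index equals $n/2$, so $S_{(m)}\in\mathcal S^+$. These sequences are bounded in $l_2$, since $\be^0_{m,k}=O(m^n)$. By Lemma~\ref{lem:solv} with $\tilde F=J$, the sequence $S_{(m)}$ is the data of the smooth matrix $F=J+[P_1,E]$, where $P=\Phi\Psi^0$.

\textit{Step 1. A formula for $\tau_{n-2}$.} For $i=1,2$, denote
$$
\mu_i=\la^0_{m,k_i},\quad\gamma_i=-2\be^0_{m,k_i},\quad\vv_i=\Phi_{k_i+1}(x,\mu_i),\quad\vv_i^0=\Phi^0_{k_i+1}(x,\mu_i),\quad\psi_i=\Psi^0_{k_i}(x,\mu_i).
$$
The factors \eqref{Nmu} give the principal parts of $P$, and so $P=I+\sum_i\gamma_i\vv_i\psi_i/(\la-\mu_i)$. Hence
$$
\vv_j=\vv_j^0+\sum_i\vv_ig_{i,j},\qquad g_{i,j}=\gamma_i\lim_{\la\to\mu_j}\frac{\psi_i\Phi^0_{k_j+1}(x,\la)}{\la-\mu_i},\qquad g'_{i,j}=\gamma_i\psi_iE\vv_j^0.
$$
Put $w=\det(I-[g_{i,j}])$ and $f=(P_1)_{1,n}=\sum_i\gamma_i\psi_iE\vv_i$. Jacobi's formula gives $w'=-fw$.

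For any smooth associated matrix, the coefficient of $D^{n-2}$ in $\ell$ is
\begin{equation}\label{pn2}
p_{n-2}=-\sum_j(n-j)f_{j,j}'+\sum_{j<k}f_{j,j}f_{k,k}-\sum_jf_{j+1,j}.
\end{equation}
In our case, this is $-(n-1)f'-f^2-(P_1)_{2,n}+(P_1)_{1,n-1}$. The coefficient of $\la^{-1}$ in the entry $(1,n)$ of \eqref{odeP} gives $f'=f^2+(P_1)_{2,n}-(P_1)_{1,n-1}$. Thus $p_{n-2}=-nf'$. The triangular form of $\Phi^0(0,\la)$ implies that $g_{1,1}$, $g_{2,2}$, and $g_{1,2}$ vanish at $x=0$. So $w(0)=1$, the function $w$ has no zeros, and
$$
p_{n-2}=n(\ln w)''.
$$
Here $p_{n-2}=\tau_{n-2}$ for even $n$, and $p_{n-2}=2\tau_{n-2}$ for odd $n$.

\textit{Step 2. Asymptotics of $w$.} By \eqref{anti}, the function $\psi_i\Phi^0_{k_i}(x,\la)$ equals $1$ at $x=0$ and $0$ at $x=1$. Therefore $(\la-\mu_i)\int_0^1\psi_iE\Phi^0_{k_i}\,dx=-1$. Letting $\la\to\mu_i$ and using \eqref{res}, we get $g_{i,i}(1)=2$. By Proposition~\ref{prop:known}, $g_{i,i}'$ is a uniformly bounded sum of exponentials. By (F-3), its nonconstant terms have primitives of order $1/m$. Hence $g_{i,i}=2x+O(1/m)$.

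Write $\mu_1=c_1\rho^n$ with $\rho>0$, and put $b=2\pi\rho\cot(\pi/n)$. Since $n\ge3$, the number $b$ is of exact order $m$. Proposition~\ref{prop:known} and \eqref{omega} give
$$
g'_{1,2}=O(m^{2-n}e^{bx}),\qquad g'_{2,1}=O(m^{n-2}e^{-bx}).
$$
Integration from $0$ yields $g_{1,2}=O(m^{1-n}e^{bx})$. We also have $g_{2,1}=O(m^{n-3}e^{-bx})$. For $n\ge4$, this follows by integration from $1$, because $g_{2,1}(1)=0$. For $n=3$, it follows directly from the definition of $g_{2,1}$, because $\mu_2=-\mu_1$. Consequently,
$$
w(x)=(1-2x)^2+O\bigl(m^{-1}|1-2x|+m^{-2}\bigr).
$$

\textit{Step 3. The lower bound.} Fix $L$ so large that $|w(\frac12\pm\frac Lm)|\ge e\,|w(\frac12)|$ for all large $m$. The function $\phi(x)=\max\{0,1-m|x-\frac12|/L\}$ vanishes near the ends of the interval, and $\|\phi\|_1\le C\sqrt m$. On the other hand,
$$
\re\int_0^1\phi\,(\ln w)''\,dx=\frac mL\ln\frac{|w(\frac12-\frac Lm)\,w(\frac12+\frac Lm)|}{|w(\frac12)|^2}\ge\frac{2m}L.
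$$
Hence $\|p_{n-2}\|_{-1}\ge c\sqrt m$.

Finally, any other associated matrix $F_{(m)}\in\mathfrak F^0$ is equivalent to $F$ by Lemma~\ref{lem:uniq}. Approximating $N$ in $W^1$ by smooth matrices, we see that \eqref{pn2} holds for it too. Therefore $\|p_{n-2}\|_{-1}\le C(1+\|F_{(m)}\|_0^2)$.
\end{proof}

\appendix
\section{Spectral data asymptotics}\label{app}

This appendix proves Proposition~\ref{prop:weak}. Increasing $\si'$ slightly, we may assume that it is not a half-integer. We first describe $\hat l_2^{\,\si}$ in a way that is suited to interpolation.

\begin{lem}\label{lem:norm}
Fix an integer $q\ge1$. Let $\epsilon_\nu(f)$ be the $l_2$-distance, on the block $2^\nu\le l<2^{\nu+2}$, from $f$ to the span of $l^{-1},\dots,l^{-q}$. If $\si\in[0,q]$ is not a half-integer, then the norm of $\hat l_2^{\,\si}$ is equivalent to
\begin{equation}\label{norm}
\Bigl(\|f\|^2_{l_2}+\sum_{\nu\ge0}4^{\nu\si}\epsilon_\nu(f)^2\Bigr)^{1/2}.
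\end{equation}
\end{lem}

\begin{proof}
Clearly, \eqref{norm} is at most $C\|f\|_{\hat l_2^\si}$. Conversely, let \eqref{norm} be finite, and let $\sum_jb_{j,\nu}l^{-j}$ be the best approximation on the $\nu$-th block. Choose $\nu_0$ with $2^{\nu_0}>q$. Then $|b_{j,\nu_0}|\le C\|f\|_{l_2}$. Comparing consecutive approximations on the overlap of their blocks, we get
$$
|b_{j,\nu+1}-b_{j,\nu}|\le C2^{\nu(j-1/2)}(\epsilon_\nu+\epsilon_{\nu+1}),\qquad\nu\ge\nu_0.
$$
For $j<\si+1/2$, the limit $b_j=\lim_\nu b_{j,\nu}$ exists. For $j>\si+1/2$, put $b_j=0$. In both cases, Young's convolution inequality bounds the $l_2$-norm of $\{2^{\nu(\si+1/2-j)}(b_{j,\nu}-b_j)\}_\nu$ by a multiple of \eqref{norm}. The same bound follows for $|b_j|$ and for the $l_2^\si$-norm of $f-\sum b_jl^{-j}$.
\end{proof}

Fix $k$. Order the roots of $\om^n=c_k$ by nondecreasing real part, so that
\begin{equation}\label{omega}
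\om_k=-\pi\cot\tfrac{\pi k}n+\pi i,\qquad\om_{k+1}=-\pi\cot\tfrac{\pi k}n-\pi i.
\end{equation}
No other root has this real part. Let $F=J+U$, $\la=c_k\rho^n$, and $\mathcal V=[(\rho\om_i)^{j-1}]_{j,i=1}^n$. Then $\mathcal C=\mathcal V\mathcal Z\mathcal V^{-1}$, where
$$
\mathcal Z'=(\rho B+Q)\mathcal Z,\qquad\mathcal Z(0)=I,\qquad B=\diag(\om_i).
$$
The matrix $Q=\mathcal V^{-1}U\mathcal V$ does not depend on $\rho$. Its diagonal vanishes, because $U$ has zero trace.

The matrix $W=e^{-\rho(\om_{k+1}+\dots+\om_n)x}\bigwedge^{n-k}\mathcal Z$ satisfies $W'=(\rho A+\hat Q)W$. Here $A$ is diagonal, two of its diagonal entries are $0$ and $2\pi i$, and the others have negative real parts. Put $\rho=l+z$, where $|z-\chi_k|\le1$, and regard all quantities as sequences in $l$. The estimates below are uniform in $z$. Note that $e^{\rho A}=W_\infty(z)+O(e^{-cl})$, with $W_\infty$ independent of $l$.

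\begin{lem}\label{lem:W}
Let $W(1)=\sum_{m\ge0}W_m(U)$ be the expansion into homogeneous polynomials in $U$. Then $W_1\colon X^\si\to\hat l_2^{\,\si}$ is bounded, and $\sum_{m\ge2}W_m$ maps balls of $X^\si$ to bounded sets of $\hat l_2^{\,\si'}$.
\end{lem}

\begin{proof}
\textit{Step 1. The linear term and smoothness zero.} Put $K[G](x)=\int_0^xe^{\rho A(x-t)}\hat G(t)e^{\rho At}dt$, so that $W_1=K[Q](1)$. If $G$ has zero diagonal, then $\hat G$ connects only basis vectors that differ in one factor. The corresponding entries of $A$ are distinct. So (F-2) and integration by parts give
\begin{equation}\label{K}
\|K[G](x)\|_{l_2}\le C\|G\|_0,\qquad\|K[G](1)\|_{\hat l_2^\nu}\le C\|G\|_\nu,\quad\nu=0,1,2,\dots
\end{equation}
We have
$$
W-e^{\rho Ax}=K[Q]+\int_0^xe^{\rho A(x-t)}\hat Q\,(W-e^{\rho At})\,dt.
$$
By Gronwall's inequality, $W-e^{\rho Ax}$ is bounded in $l_2$ on balls of $X^0$.

\textit{Step 2. Integer smoothness $\nu\ge1$.} Let $U$ lie in a ball of $X^\nu$. Put $H_0=I$, and define $H_1,\dots,H_\nu$ by
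$$
[H_j,B]=QH_{j-1}-H_{j-1}',\qquad\diag H_j=\int_0^x\diag(QH_j).
$$
The first relation determines the off-diagonal part of $H_j$, and only this part enters the integral. By induction, $H_j\in W^{\nu+1-j}$, and the off-diagonal part of $H_j$ is a linear function of $Q^{(j-1)}$ plus an element of $W^{\nu+2-j}$. Thus $G=QH_\nu-H_\nu'$ equals $G_0+G_1$. Both summands have zero diagonal, $G_0$ is linear in $Q^{(\nu)}$, and $G_1$ is bounded in $W^1$.

For large $l$, the substitution $H=\sum_j\rho^{-j}H_j$ turns the matrix of the system into
$$
\rho B+\rho^{-\nu}H^{-1}G=\rho B+\rho^{-\nu}G-\rho^{-\nu-1}H_1G+O(l^{-\nu-2}|G(x)|).
$$
Let $W_*$ be the analog of $W$ for this system. The first iterate of its integral equation is $\rho^{-\nu}K[G]-\rho^{-\nu-1}K[H_1G]+O(l^{-\nu-2})$. By \eqref{K}, it is bounded in $l_2^\nu$, uniformly in $x$. By Gronwall's inequality, the sum of the higher iterates is bounded in $l_2^{2\nu}\subset l_2^{\nu+1}$. At $x=1$, the diagonal part of $H_1G$ contributes $e^{\rho A}$ times a constant to $K[H_1G]$, and the rest contributes an $l_2$-sequence. Also, $K[G_1](1)\in\hat l_2^{\,1}$.

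Finally, $W(1)=\bigwedge^{n-k}H(1)\cdot W_*(1)\cdot\bigwedge^{n-k}H(0)^{-1}$, and the outer factors are power series in $1/l$ with constant term $I$. Therefore
$$
W(1)-W_\infty-l^{-\nu}K[G_0](1)\quad\text{is bounded in }\hat l_2^{\,\nu+1}.
$$
The finitely many small values of $l$ are covered by Step~1.

\textit{Step 3. Interpolation.} The subtracted terms have degree at most one in $U$. By Cauchy's estimates, for every $R$ and all $m\ge2$,
$$
\|W_m(U)\|_{l_2}\le C_RR^{-m}\|U\|_0^m,\qquad\|W_m(U)\|_{\hat l_2^{\nu+1}}\le C_RR^{-m}\|U\|_\nu^m\quad(\nu\ge1).
$$
The associated symmetric $m$-linear maps obey the same bounds with an extra factor $e^m$. For a fixed large $q$, the expression \eqref{norm} is a weighted $l_2$-norm of the image of $f$ under a linear map independent of $\si$. So we can apply multilinear complex interpolation \cite[Theorem~4.4.1]{BL} between consecutive integers. The resulting target exponent is $\si+\min\{\si,1\}$. Lemma~\ref{lem:norm} gives $\|W_m(U)\|_{\hat l_2^{\si'}}\le C_R(C/R)^m\|U\|_\si^m$, with $C$ independent of $R$. Since $R$ is arbitrary, the series converges on every ball. The claim about $W_1$ follows from \eqref{K} in the same way.
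\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
By the Cauchy--Binet formula,
$$
\Delta_k=\rho^{-k(n-k)}e^{\rho(\om_{k+1}+\dots+\om_n)}d,\qquad M_k=-\rho\,d^+/d,
$$
where $d$ and $d^+$ are fixed linear combinations of the entries of $W(1)$. For $U=0$,
\begin{equation}\label{d0}
d=d_\infty(z)+O(e^{-cl}),\qquad d_\infty(z)=b_0+b_1e^{2\pi iz}.
\end{equation}
The numbers $b_0$ and $b_1$ are products and quotients of Vandermonde determinants, so they are nonzero. By \eqref{asympt}, $d_\infty(\chi_k)=0$. By Lemma~\ref{lem:W}, $d\to d_\infty$ uniformly on the ball $\|U\|_\si<2R$. Rouch\'e's theorem gives the required unique zero $l+z_l$ for $l>l_0$, and
\begin{equation}\label{cont}
l^{-n}\be_{l,k}\,z_l^j=-\frac{nc_k}{2\pi i}\oint_{|z-\chi_k|=1/4}z^j\Bigl(1+\frac zl\Bigr)^n\frac{d^+}d\,dz,\qquad j=0,1.
\end{equation}

Call a sequence depending on $U$ \emph{regular} if, for $l>l_0$, it is a sum of three terms: a constant independent of $l$ and $U$, a bounded linear map $X^\si\to\hat l_2^{\,\si}$, and a term bounded in $\hat l_2^{\,\si'}$ on the ball. By Lemma~\ref{lem:W}, $d$ and $d^+$ are regular. Products of regular sequences are regular, since $\hat l_2^{\,\si}\cdot\hat l_2^{\,\si}\subset\hat l_2^{\,\si'}$. After increasing $l_0$, the reciprocal of a regular sequence with a nonzero constant term is also regular. To see this, expand $1/(1+f)$, where $f=O(l^{-\min\{\si,1\}})$, until the remainder lies in $l_2^{\si'}$.

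All the bounds are uniform on the contour, so both sequences \eqref{cont} are regular. For $j=0$, the constant term is $-nc_k\ne0$. Hence $z_l$ is regular. So is
$$
l^{1-n}(\la_{l,k}-\la^0_{l,k})=c_k\sum_{j=1}^n\binom nj l^{1-j}\bigl(z_l^j-(z_l^0)^j\bigr).
$$
Thus $\{S_l\}_{l>l_0}=T_1U+\mathcal N_*(U)$, where $T_1\colon X^\si\to\hat l_2^{\,\si}$ is linear and bounded, and $\mathcal N_*$ is bounded in $\hat l_2^{\,\si'}$. By \eqref{cont}, each term of $\mathcal N_*$ is holomorphic in $U$. The coordinate functionals span a dense subspace of the dual of $\hat l_2^{\,\si'}$, so $\mathcal N_*$ is holomorphic. For $l>l_0$, we therefore have $T=T_1+\mathcal N_*'(0)$ and $\mathcal N=\mathcal N_*-\mathcal N_*'(0)$. By Cauchy's estimates, $\mathcal N$ is Lipschitz on the ball of radius $R$.
\end{proof}

\end{document}
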